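# Reverse isoperimetric inequality in two-dimensional manifolds of bounded curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp lower bound for the area of a disc in a two-dimensional manifold of bounded curvature. The bound depends on the perimeter and on the total amount by which the curvature falls below $c$ and the curvature of the boundary falls below $\lambda$. No pointwise curvature bound is assumed. The extremal domains are glued from two truncated lunes.

**Keywords:** manifolds of bounded curvature; reverse isoperimetric inequality; $\lambda$-convex curve; cut locus

A. D. Alexandrov [1] bounded the area $F$ of a disc of perimeter $L$ from above using only its total positive curvature $\omega^+<2\pi$:
$$F\le \frac{L^2}{2(2\pi-\omega^+)}.$$

In the opposite direction, A. Borisenko [3] proved that a disc of curvature $\ge c$ with $\lambda$-convex boundary has at least the area of the $\lambda$-convex lune of the same perimeter. On the planes of constant curvature this was known from [4, 5, 7]. The inequality has since been extended to $\lambda$-convex bodies in space forms of dimension three [8, 9] and of every dimension [10].

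Unlike Alexandrov's inequality, these results need curvature bounds at every point. Here we remove both curvature assumptions from the theorem of [3].

Fix $c\in\mathbb R$ and $\lambda>0$. Let $G$ be a disc of bounded curvature (see Section 1), with curvature measure $\omega$ and with integral geodesic curvature $\tau$ on the boundary. Let $\eta$ be the measure equal to $\omega-c\cdot\text{area}$ inside $G$ and to $\tau-\lambda\cdot\text{length}$ on $\partial G$. We call $\delta=\eta^-(G)$ the *deficit* of $G$ and $\Theta=\eta^+(G)$ its *excess*. In the smooth case
$$\delta=\int_G(c-K)^+\,dF+\int_{\partial G}(\lambda-k)^+\,ds .$$
The domains of [3] have $\delta=0$. The Gauss–Bonnet formula reads
$$\lambda L+cF+\Theta-\delta=2\pi. \tag{0.1}$$

A *lune* is a convex domain on the plane of curvature $c$ bounded by two equal arcs of curvature $\lambda$. It is determined by the exterior angle $\theta\in(\theta_{\min},\pi)$ at its vertices. Here $\theta_{\min}=0$ if $\lambda^2+c\ge0$, and $\theta_{\min}=2\arcsin\sqrt{1+\lambda^2/c}$ otherwise. Its perimeter $L_\theta$ and area $F_\theta$ decrease in $\theta$.

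For $L\ge L_\theta$ we define the *double lune* $D(L,\theta)$.

* If $L<2L_\theta$, lay off arcs of length $L/4$ on both sides of the lune, starting from one vertex. The inner normals at their ends meet on the axis. Cut along these normals, keep the part containing the chosen vertex, and glue two copies of it along the cuts. The result is a disc with one conical point of total angle $\ge2\pi$. For $L=L_\theta$ it is the lune itself.
* If $L\ge2L_\theta$, take two whole lunes and join a vertex of one to a vertex of the other by a segment of length $L/2-L_\theta$.

Let $\Phi(L,\theta)$ be the area of $D(L,\theta)$. In agreement with (0.1), its deficit is defined as
$$\Delta(L,\theta)=\lambda L+c\,\Phi(L,\theta)+2\theta-2\pi .$$
The angles with $L_\theta\le L$ are called *admissible*. We include the limiting value $\theta=\pi$, where $\Phi=0$. We also include $\theta=0$ if $\lambda^2+c>0$ and $L\ge L_0=2\pi/\sqrt{\lambda^2+c}$.

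**Theorem.** *Let $G$ be a disc of bounded curvature with perimeter $L$, area $F$ and deficit $\delta$. Let $\theta$ be the largest admissible angle with $\Delta(L,\theta)\le\delta$. Then*
$$F\ge\Phi(L,\theta). \tag{0.2}$$

1. *The bound is sharp. If $\delta\le\lambda L$, there are discs with $\lambda$-convex boundary of length $L$ whose deficits tend to $\delta$ and whose areas tend to $\Phi(L,\theta)$. The bound vanishes exactly when $\delta\ge\lambda L$.*
2. *For $0<\theta<\pi$, equality holds if and only if $L<2L_\theta$ and $G$ is isometric to $D(L,\theta)$.*
3. *The angle $\theta$ can fail to exist only if $-\lambda^2<c<0$ and $L>L_0$. When it does not exist, $F\ge(\lambda L-\delta-2\pi)/|c|$, and some disc with the same $L$ and $\delta$ gives equality.*

For $c=0$ inequality (0.2) takes the form
$$F\ge\begin{cases}\dfrac{L}{2\lambda}-\dfrac1{\lambda^2}\sin\dfrac{\lambda L}2-\dfrac2{\lambda^2}\sin^2\dfrac{\lambda L}4\,\tan\dfrac\delta4, & \delta<\dfrac{\lambda L}2,\\[3mm] \dfrac1{\lambda^2}\Big(\lambda L-\delta-2\sin\dfrac{\lambda L-\delta}2\Big), & \dfrac{\lambda L}2\le\delta\le\lambda L.\end{cases} \tag{0.3}$$
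If the boundary is $\lambda$-convex, then $\delta$ is the total negative curvature $\omega^-$, and (0.3) is the reverse counterpart of Alexandrov's inequality.

For $c\ne0$ put $\mu=\sqrt{\lambda^2+c}$, which may be imaginary; for $\mu=0$ the formulas are understood as limits. The lune of perimeter $l$ has area
$$A(l)=\frac4c\arctan\Big(\frac\lambda\mu\tan\frac{\mu l}4\Big)-\frac{\lambda l}c .$$
Whenever a lune of perimeter $L$ exists, (0.2) becomes
$$F\ge A(L)-\frac4c\left(\arcsin\frac{\sin(\delta/4)}{\sqrt{1-c\mu^{-2}\sin^2(\mu L/4)}}-\frac\delta4\right)\quad\text{for }\ \delta\le\frac{\lambda L}2+cA\Big(\frac L2\Big). \tag{0.4}$$
For larger $\delta\le\lambda L$ it becomes $F\ge2A(l)$, where $l\le L/2$ solves $\lambda l-cA(l)=\lambda L-\delta$. At $\delta=0$ we obtain the inequalities of [3].

For $\theta=0$ the extremal need not be unique. When $c=0$, every double cover of the disc of radius $1/\lambda$ with one branch point gives equality.

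The proof uses the method of parallel curves of Bol and Fiala [11]. Drach and Tatarko [8], who credit ideas of Nazarov, applied inner parallel bodies to the reverse problem, and our estimate of the contribution of corners is of the kind used in [8, 9]. In our setting the parallel domains may split, and Lemmas 2 and 3 below deal with this. Howard and Treibergs [12] found a similar degeneration into dumbbells for plane curves with $|k|\le1$.

## 1. Manifolds of bounded curvature

For the general theory see [2, 15, 17]. By a *disc of bounded curvature* we mean a closed domain homeomorphic to a disc in a two-dimensional manifold of bounded curvature, taken with its inner metric, such that $\tau$ has finite variation and there are no cusps. The last condition means that the atoms of $\omega$ are less than $2\pi$ and those of $\tau$ are less than $\pi$. Put $\kappa=\omega+\tau$.

The double of such a disc is a sphere of bounded curvature [2]. Applied to the double, the representation and convergence theorems take the following form.

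**Theorem A** (Yu. G. Reshetnyak, A. Huber [13, 15, 17]). *A disc of bounded curvature is isometric to the disc $|z|\le1$ with line element $e^{w}|dz|$, where*
$$w(z)=\mathrm{const}-\frac1{2\pi}\int\log\big(|z-\zeta|\,|1-z\bar\zeta|\big)\,d\kappa(\zeta).$$

**Theorem B** (Yu. G. Reshetnyak [15, 17]). *Let measures $\kappa_n$ of total mass $2\pi$ be differences of non-negative measures that converge weakly to $\kappa^+$ and $\kappa^-$. Then the corresponding distances, defined with the same constant, converge uniformly to the distance of $G$.*

We need analytic discs $G^n$ such that
$$L_n\to L,\qquad F_n\to F,\qquad \eta_n^\pm\to\eta^\pm\ \text{ weakly}, \tag{1.1}$$
and the distances converge uniformly.

To construct them, let $S_n$ smooth a measure by convolution on the circle, and by a slight contraction followed by convolution in the interior. Let $w_n$ be the potential of $S_n\kappa$. Then $w_n\to w$ in $L^1$ of the disc and of the circle. As there are no cusps, Jensen's inequality bounds $e^{2w_n}$ in $L^p$ of the disc and $e^{w_n}$ in $L^p$ of the circle, for some $p>1$. So the area and length measures converge in variation, and $\eta_n-S_n\eta\to0$ in variation. Since $S_n$ does not increase variation, (1.1) follows. Finally, replace $w_n$ by a polynomial close to it in $C^2$.

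Now let $G$ be analytic. The distance $\rho$ to $\partial G$ is called *depth*. The *normal* at $s\in\partial G$ is the inner normal geodesic, continued as long as it realizes the depth. Let $h(s)$ be its length. The ends of the normals form the *cut locus*.

**Theorem C** (S. B. Myers, F. Fiala [11, 14]; see also [6, 16]). *The function $h$ is continuous and piecewise analytic, with finitely many intervals of strict monotonicity or constancy. The cut locus is a point or a finite tree. In the second case, finitely many normals end at each cut point. They divide its neighbourhood into sectors, and exactly one edge leaves the point in each sector. Along this edge $\rho$ has initial derivative $-\cos(\varphi/2)$, where $\varphi$ is the angle of the sector. All but finitely many cut points are non-focal ends of exactly two normals.*

Subdivide the tree so that inside each edge $\rho$ is constant or has non-zero derivative. The depths of the vertices are the *exceptional* levels, and the other levels are *regular*. We also subdivide the non-constant edges at all exceptional levels.

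A sector is *descending* if $\rho$ strictly decreases along its edge. A sector that is not descending has angle $\ge\pi$. The *arc of a sector* is the arc of $\partial G$ cut off on its side by the normals that bound it.

Put $G_u=\{\rho>u\}$. At a regular level the components of $G_u$ are piecewise analytic discs, because the complement of $G_u$ is connected. Their corners are the cut points of depth $u$. Each corner has one descending sector, whose angle $\varphi<\pi$ is the exterior angle of the corner. We call the arc of this sector the *back arc* of the corner, and the complementary arc its *front arc*.

A *neck* is a cut point with two non-descending sectors. Let $t_0$ be the least depth of a neck. If there are no necks, put $t_0=\max\rho$; in this case $G_u$ shrinks to a point as $u\uparrow t_0$.

## 2. Proof of the theorem

**Lunes.** Let $j''+cj=0$, $j(0)=1$, $j'(0)=-\lambda$. Let $R\le\infty$ be the first zero of $jj'$. For $0\le u<R$ put
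$$J(u)=\int_0^uj,\qquad \lambda_u=-\frac{j'(u)}{j(u)}>0,\qquad \sigma(u)=2\arcsin j(u).$$
Then $\lambda_u'=\lambda_u^2+c$, and $\sigma$ decreases from $\pi$ to $\theta_{\min}$. Define $r_\theta$ by $\sigma(r_\theta)=\theta$.

In normal coordinates along a curve of curvature $\lambda$, the plane of curvature $c$ has metric $du^2+j^2ds^2$. Draw the geodesic from $(0,0)$ at angle $\theta/2$ to the normal. By Clairaut's relation, at depth $u$ it makes the angle $\alpha/2$ with the normal, where
$$\alpha=\alpha(\theta,u)=2\arcsin\frac{\sin(\theta/2)}{j(u)},\qquad 0\le\theta\le\sigma(u).$$
This function increases in both variables and is convex in $\theta$.

For $\theta>\theta_{\min}$ the geodesic is the axis of the lune. It is a graph $u=d_\theta(s)$ over $[0,L_\theta/2]$, which rises to $r_\theta$ at the midpoint and then falls. Extending $d_\theta$ by zero, we have
$$\Phi(L,\theta)=4\int_0^{L/4}J(d_\theta)\,ds .$$
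In particular, $\Phi$ decreases in $\theta$.

Let $a^-(t)\le a^+(t)$ be the values of $s$ at which the axis has depth $t$. Put
$$C_t(\theta)=2\int_0^{a^-}\big(J(t)-J(d_\theta)\big)ds=\int_0^t2\tan\frac{\alpha(\theta,u)}2\,\frac{J(t)-J(u)}{j(u)}\,du,$$
$$\Lambda_t(\theta)=2\int_{a^-}^{a^+}\big(J(d_\theta)-J(t)\big)ds,\qquad V_t=\Lambda_t-C_t .$$
The part of the lune deeper than $t$ is a lune of curvature $\lambda_t$. It has exterior angle $\alpha(\theta,t)$, area $\Lambda_t(\theta)$ and perimeter $P(t)=2j(t)(a^+-a^-)$. Note that $\Lambda_t(\sigma(t))=0$.

The second formula defines $C_t$ on all of $[0,\sigma(t)]$. For $\theta\le\theta_{\min}$ we let $\Lambda_t(\theta)$ be its limit at $\theta_{\min}$, which is $+\infty$ if $\lambda^2+c\le0$.

Let $x^\pm$ be the distance from $(0,0)$ to $(a^\pm,t)$, and let $2\pi m(x)$ be the area of a disc of radius $x$. Increasing $\theta$ by $d\theta$ rotates the axis by $d\theta/2$. Hence
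$$C_t'=m(x^-),\qquad V_t'=-m(x^+).$$
As $\theta$ grows, $x^-$ increases and $x^+$ decreases. So for $t>0$ the function $C_t$ is increasing and strictly convex, with $C_t(0)=0$. For $t\ge0$ the function $V_t$ is decreasing and strictly convex where it is finite.

Finally, let $L\ge L_\theta$ and $0\le t\le r_\theta$. Since $d_\theta$ does not increase beyond $L_\theta/4$,
$$J(t)L+2V_t(\theta)-\Phi(L,\theta)=4\int_{L/4}^{a^+(t)}\big(J(d_\theta)-J(t)\big)ds\ \ge0. \tag{2.1}$$
Equality holds only for $t=d_\theta(L/4)$.

**Parallel curves.** Let $G$ be analytic, with metric $du^2+y(s,u)^2ds^2$ for $u<h(s)$. The function $q=-y_u-\lambda_uy$ measures how much the curvature of the parallel curve exceeds $\lambda_u$. The Jacobi equation gives
$$q_u=\lambda_uq+(K-c)y. \tag{2.2}$$

For an arc $I\subset\partial G$ of length $|I|$, let $G_I$ be the union of its normals. We call $\Theta_I=\eta^+(G_I)$ the excess of $I$. At a regular level $u$, let $\varphi_i$ be the angles of the corners whose back arcs lie in $I$. With integrals taken over $I\cap\{h>u\}$, put
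$$\ell=\int y\,ds,\qquad f=\operatorname{area}(G_I\cap G_u),\qquad b=\int q^-ds,\qquad \nu=b+\eta^-(G_I\cap G_u),$$
$$e=\int q^+ds+\sum\varphi_i+\eta^+(G_I\cap G_u),\qquad H=\int q^+ds+\sum2\tan\frac{\varphi_i}2 .$$
Thus $e(0)=\Theta_I$ and $\nu(0)=\eta^-(G_I)$. If $e<\pi$, then $H\le2\tan(e/2)$.

Call $I$ *$t$-simple* if the following hold:

* $h\ge t$ at the ends of $I$;
* $h$ is not constant on any subarc of $I\cap\{h<t\}$;
* for every regular $u<t$, each component of $I\cap\{h<u\}$ is the back arc of a corner.

For $t\le t_0$ the first condition implies the other two. Indeed, edges of constant depth consist of necks. Also, beyond a descending sector of depth $<t_0$ the depth keeps decreasing, since otherwise we would meet a neck.

Let $I$ be $t$-simple. By Gauss–Bonnet, a corner with back arc $I'$ has angle $\kappa(G_{I'})$. Hence $\sum\varphi_i=\kappa(G_{I\cap\{h<u\}})$, and $\ell,f,e,\nu$ are continuous on $[0,t)$. They are locally Lipschitz at regular levels.

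A corner absorbs each of its two sides at the rate $\tan(\varphi_i/2)$, and its angle changes by the turn of the absorbed pieces. Together with (2.2) this gives, almost everywhere,
$$f'=-\ell,\qquad \ell'=-\lambda_u\ell-H+b,\qquad \nu'\le\lambda_ub,\qquad (e-\nu)'=\lambda_u(H-b). \tag{2.3}$$
In particular, $e'\le\lambda_uH$.

**Lemma 1.** *Let $0<t<R$, let $I$ be $t$-simple, and let $\Theta_I\le\theta\le\sigma(t)$. Then $e(u)\le\alpha(\theta,u)$ for $u<t$, and*
$$\operatorname{area}(G_I\setminus G_t)\ge J(t)|I|-C_t(\theta).$$

*Proof.* As long as $e<\pi$, formulas (2.3) give
$$\Big(j\sin\frac e2\Big)'=-\frac j2\cos\frac e2\,\Big[\lambda_u\Big(2\tan\frac e2-H\Big)+(\lambda_ub-\nu')\Big]\le0. \tag{2.4}$$
Hence $e\le\alpha<\pi$ and $H\le2\tan(\alpha/2)$ on $[0,t)$. Integrating $(\ell/j)'=(b-H)/j$ twice, we get
$$\int_0^t\ell\,du-J(t)|I|+C_t(\theta)=\int_0^t\Big(2\tan\frac\alpha2-H+b\Big)\frac{J(t)-J(u)}{j(u)}\,du\ge0. \tag{2.5}$$
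This proves the lemma. ∎

**Lemma 2.** *Let $0<t\le t_0$ and $t<R$. Let $I$ be the arc of a non-descending sector at a point of depth $t$, and let $\Theta_I\le\theta<\sigma(t)$. Then*
$$\operatorname{area}(G_I\cap G_t)\ge\Lambda_t(\theta).$$

*Proof.* We may assume $\theta>\theta_{\min}$, since the other case follows by a limit. Count $t$ as an exceptional level. Orient the part of the tree beyond the sector away from the given point. Call an edge *rising* if $\rho$ does not decrease along it. No rising edge starts at depth $<t$, for otherwise there would be a neck of depth $<t$.

For regular $u>t$ we choose a corner $p_u$ on a rising edge so that

$(*)$ no rising edge beyond $p_u$ starts at depth $\le u$.

Let $I_u\subset I$ be the front arc of $p_u$ and $\varphi_*$ its exterior angle. From now on $\ell,f,b,\nu,e,H$ at level $u$ refer to $I_u$, so the corner $p_u$ is not counted in $e$ or $H$.

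Suppose we have reached an exceptional level $v$ with $e(v-)<\pi$. For $v=t$ this inequality holds by Lemma 1. Some rising edge of the current branch starts at depth $v$. For $v=t$ this is the hypothesis. For $v>t$, the forward sectors at the point reached have total angle $\ge\pi$. They cannot all be descending, since their angles would then be counted in $e(v-)$.

Among the rising edges starting at depth $v$, choose one that has no other beyond it. The depth is not constant on this edge, since otherwise the same argument would apply at its end. Move $p_u$ along it; this preserves $(*)$.

Stop at the first level $u^*$ at which $e(u^*-)=\pi$ or $u^*=R$. The depth is bounded, so $u^*<\infty$. By $(*)$ the arc $I_u$ is $u$-simple. Lemma 1 therefore gives $e(u)\le\alpha(\theta,u)$ for $u<r_\theta$, and so $u^*\ge r_\theta$.

Again by $(*)$, the set $G_{I_u}\cap G_u$ is a single component of $G_u$. The Gauss–Bonnet formula for it gives two expressions for one quantity:
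$$Z:=\lambda_u\ell+cf+2e-2\pi=e+\nu-\varphi_* .$$
We claim that $Z\ge0$.

First consider an exceptional level $v$. The new arc lies in the old ones, and the quantities of the fixed new arc are continuous at $v$. So $e,\nu,f$ do not jump up. The angle $\varphi_*$ does not jump down: either the new front sector is part of the old one, or by $(*)$ the new edge starts at a neck and $\varphi_*(v+)=\pi$. Hence $Z$ does not jump up.

At regular levels the corner $p_u$ adds $-2\tan(\varphi_*/2)$ to $\ell'$ in (2.3), and it can only lower $e'$. Therefore
$$Z'=\lambda_u(\lambda_u\ell+\ell')+2e'\le\lambda_u\Big(H+b-2\tan\frac{\varphi_*}2\Big).$$
We have $H\le2\tan(e/2)$ and $b\le\nu$. By convexity, $2\tan(\varphi_*/2)\ge2\tan(e/2)+(\nu-Z)/\cos^2(e/2)$. So
$$Z'\le\lambda_u\,\frac{Z-\nu\sin^2(e/2)}{\cos^2(e/2)}. \tag{2.6}$$

Suppose $Z(u_0)<0$. By (2.6), $jZ$ does not increase after $u_0$. Then $e\le\pi+Z(u_0)<\pi$, which forces $u^*=R$. If $j(R)=0$, then $Z\to-\infty$, although $Z\ge-\pi$. If $j'(R)=0$, then $c<0$ and $\lambda_u\ell\to0$. This contradicts the Gauss–Bonnet inequality
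$$2\pi\le\lambda_u\ell+e+\varphi_*\le\lambda_u\ell+2\pi+Z(u_0).$$
The claim follows.

Put $g(u)=f(u)-\Lambda_u(\theta)$ on $(t,r_\theta)$. For the lune we have $\partial_u\Lambda_u=-P$ and $\lambda_uP+c\Lambda_u=2\pi-2\alpha$. Hence
$$\lambda_ug'=cg-Z-2(\alpha-e)\le cg. \tag{2.7}$$
The function $g$ has no upward jumps, and $g(r_\theta-)\ge0$. So $g\ge0$ on the whole interval. Letting $u\downarrow t$ proves the lemma. ∎

**The inequality.** We now apply both lemmas at a suitably chosen level.

**Lemma 3.** *Let $G$ be a disc of bounded curvature with $\Theta\le2\theta$, where $\theta_{\min}<\theta<\pi$. Then for some $t\in[0,r_\theta]$*
$$F\ge J(t)L+2V_t(\theta). \tag{2.8}$$

*Proof.* By (1.1) and continuity in $(t,\theta)$, we may assume that $G$ is analytic. Let $M(u)$ be the largest excess of a component of $\{h<u\}$. This function vanishes near $0$, does not decrease, and is continuous from the left. Let $t>0$ be the largest $u\le\min(t_0,r_\theta)$ with $M(u)\le\sigma(u)$. Write $\sigma=\sigma(t)$; then $\sigma\ge\theta$.

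Divide $\partial G$ by points of $\{h\ge t\}$ into finitely many arcs with excesses $\theta_i\le\sigma$. These arcs are $t$-simple. If $\sigma\le2\theta$, then Lemma 1 and the convexity of $C_t$ give
$$\operatorname{area}(G\setminus G_t)\ge J(t)L-\sum C_t(\theta_i)\ge J(t)L-C_t(\sigma)-C_t(2\theta-\sigma). \tag{2.9}$$

If $t=r_\theta$, then $\sigma=\theta$, and (2.9) gives (2.8). So let $t<r_\theta$, that is, $\sigma>\theta$.

In this case $G_u$ cannot shrink to a point as $u\uparrow t$. If it did, Gauss–Bonnet would make the sum of the quantities $e(t-)$ of our arcs at least $2\pi$. But Lemma 1 and the convexity of $\alpha$ bound this sum by
$$\sum\alpha(\theta_i,t)\le\frac\pi\sigma\sum\theta_i<2\pi .$$

Consequently one of the following holds.

(a) Some non-descending sector of depth $t$ has an arc whose complement has excess $\ge\sigma$.

(b) There is a neck of depth $t$, and the arcs $I^1,I^2$ of its sectors both have excess $<\sigma$.

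Indeed, if $t=t_0$, there is a neck of depth $t$, and it gives (a) or (b). If $t<t_0$, then for $u$ slightly larger than $t$ some corner has a back arc of excess $>\sigma(u)$. Letting $u\downarrow t$ along one edge gives (a).

In case (a) the arc of the sector has excess at most $2\theta-\sigma<\sigma$. Lemma 2 and (2.9) give
$$F\ge J(t)L+V_t(\sigma)+V_t(2\theta-\sigma).$$
In case (b), Lemmas 1 and 2 applied to both arcs give
$$F\ge J(t)L+V_t(\Theta_{I^1})+V_t(\Theta_{I^2}).$$
Since $V_t$ is convex and non-increasing, (2.8) follows in both cases. ∎

Under the assumptions of Lemma 3, formulas (2.1) and (2.8) give
$$F\ge\Phi(L,\theta)\qquad\text{if } L\ge L_\theta. \tag{2.10}$$
It remains to pass from the excess to the deficit. From now on $\theta$ denotes the angle in the theorem.

Let $c\ge0$. If $\Theta\ge2\pi$, then $\delta\ge\lambda L$ by (0.1), so $\theta=\pi$ and there is nothing to prove. Otherwise put $\theta'=\Theta/2$.

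* Suppose $L\ge L_{\theta'}$. Then $F\ge\Phi(L,\theta')$ by (2.10), with a passage to the limit if $\theta'=0$. By (0.1), $\Delta(L,\theta')\le\delta$. So $\theta$ exists, $\theta\ge\theta'$, and (0.2) follows.
* Suppose $L<L_{\theta'}$. By (0.1), $\lambda L+cF\ge\lambda L_{\theta'}+cF_{\theta'}$, so $c>0$ and $F>F_{\theta'}$. Thus $F$ exceeds the area of the lune of perimeter $L$. That lune has $\Delta=0$, so $\theta$ exists and (0.2) follows again.

Let $c<0$, and suppose that $\theta$ exists and is less than $\pi$. By maximality, $\Delta(L,\theta)=\delta$. Then (0.1) gives
$$|c|\big(F-\Phi(L,\theta)\big)=\Theta-2\theta .$$
If this number were negative, (2.10) would apply and give a contradiction. This proves (0.2).

**Explicit forms.** Let $x$ be the length of the axis from the vertex to $s=\min(L/4,L_\theta/2)$. Rotating the axis gives $\partial_\theta\Delta=2-2c\,m(x)$. This is positive for $c\le0$. It is also positive for $c>0$ and $L\le L_0$. Indeed, this piece of the axis then lies in a quarter of a disc of radius $R<\pi/(2\sqrt c)$, so $x<\pi/(2\sqrt c)$. In all these cases, for $\delta\le\lambda L$, the angle $\theta$ is the only root of $\Delta=\delta$.

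For $L\ge2L_\theta$ we have $\Phi=2F_\theta$ and $\Delta=\lambda(L-L_\theta)+cF_\theta$.

For $L<2L_\theta$, cut $D(L,\theta)$ along the axes. Each half is the region between an arc of length $L/2$ and its chord, with an isosceles triangle on the chord removed. The apex angle of this triangle is $\pi-\delta/2$. Put $S=\mu^{-1}\sin(\mu L/4)$. For $c=0$ the triangle has area $S^2\tan(\delta/4)$. For $c\neq0$ its base angle $\beta$ satisfies $\sin\beta=\sin(\delta/4)/\sqrt{1-cS^2}$, and its area is $(2\beta-\delta/2)/c$. This gives (0.3) and (0.4).

**Sharpness.** For $L<2L_\theta$ the disc $D(L,\theta)$ attains the bound. Let $L\ge2L_\theta$ and $\theta<\pi$. Replace $d_\theta$ by $\max(d_\theta,\varepsilon)$ on $[L_\theta/4,L/4]$, and extend the graph to $[0,L/2]$ by reflection. Glue two copies of the region under the graph along the graph. The seam carries non-positive curvature. We obtain a disc with $\lambda$-convex boundary of length $L$ and with $\Theta=2\theta$. As $\varepsilon\to0$, its area tends to $\Phi$ and its deficit tends to $\Delta$. Letting $\theta\to\pi$ covers $\delta=\lambda L$. This proves assertion 1.

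Now suppose that $\theta$ does not exist. Then $c<0$ and there is no lune of perimeter $L$. So $\lambda^2+c>0$, $L>L_0$ and $\delta<\Delta(L,0)$. The inequality in assertion 3 follows from (0.1), with equality exactly when $\Theta=0$.

Consider discs of perimeter $L$ centred at the apex of a cone of curvature $c$, with total angle running from $2\pi$ to $\mu L$. If $L>2L_0$, continue this family by the discs constructed above, with $\theta=0$ and $0<\varepsilon\le R$. All these discs have $\Theta=0$. Their deficits cover the interval $[\delta_*,\Delta(L,0))$, where $\delta_*=\lambda L-\sqrt{4\pi^2-cL^2}$. So it is enough to show that $\delta\ge\delta_*$ always holds.

We may assume that $G$ is analytic. Let $\ell$ and $f$ be the perimeter and area of $G_u$, and put $T=2\pi-cf-\eta^+(G_u)$. Then $T'\ge c\ell$. By Gauss–Bonnet $\ell'\le-T$, and $\ell$ has no upward jumps. So $T^2+c\ell^2$ does not decrease while $T>0$. It is at most $4\pi^2$ when $T$ vanishes or $G_u$ disappears. Hence
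$$\lambda L-\delta\le T(0)\le\sqrt{4\pi^2-cL^2}.$$
This proves assertion 3.

**The equality case.** Let $F=\Phi(L,\theta)$ with $0<\theta<\pi$. Then $\Delta=\delta$, so $\Theta=2\theta$. Apply the proof of Lemma 3 to the discs $G^n$ from (1.1), with angles $\Theta_n/2$. We pass to subsequences freely and mostly omit the index $n$.

The chosen levels $t_n$ converge to some $t$. By (2.1), $t=d_\theta(L/4)$, and all the estimates used become equalities in the limit. There are then two arcs $I^1,I^2$, with disjoint interiors and with excesses tending to $\theta$, for which (2.5) tends to zero.

* If $t<r_\theta$, the strict convexity of $V_t$ excludes case (a) for large $n$ and gives $\Theta_{I^i}\to\theta$ in case (b). Lemma 2 is then also asymptotically exact for both arcs.
* If $t=r_\theta$, we take the arcs of case (b), or two arcs of the partition in (2.9). The latter exist because $C_t$ is strictly convex.

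*The level $t$ is positive.* If $t=0$, then $F=2F_\theta$. By the proof of Lemma 2, for small $u$ and large $n$ the set $G^n_u$ has two components, each of area close to $F/2$. But it also contains a fixed connected set of area greater than $3F/4$, which is impossible. Thus $t>0$, $L<2L_\theta$ and $L=4a^+(t)$.

*The excess lies at two boundary points.* By (2.5), for almost every $u<t$ we have $b\to0$ and $H\to2\tan(\alpha/2)$ on each $I^i$. If $\varphi$ is the largest angle of a corner, then $H\le e\cdot2\tan(\varphi/2)/\varphi$, while $\varphi\le e\le\alpha+o(1)$. So both $\varphi$ and $e$ tend to $\alpha$.

The back arc $I'$ of this corner is $u$-simple, so $\Theta_{I'}\to\theta$ by Lemma 1. Its parallel arc has length zero at level $u$, so (2.3) gives $|I'|\le2a^-(u)+o(1)$. Hence $G_{I'}$ has small diameter when $u$ is small. It follows that $\eta^+$ consists of two atoms of mass $\theta$, at points $T_1,T_2\in\partial G$.

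If $t=r_\theta$, then $L=L_\theta$ and $\delta=0$. So $G$ has constant curvature $c$, and its boundary has curvature $\lambda$ away from $T_1,T_2$. Develop $G$ into the plane of curvature $c$. We have $T_1\ne T_2$, since a single arc of curvature $\lambda$ cannot close up with a corner. The two boundary arcs leave one point with exterior angle $\theta$, meet again, and have total length $L_\theta$. So they bound the lune. An immersed disc with embedded boundary is embedded, and therefore $G$ is the lune.

From now on $0<t<r_\theta$.

*The deficit lies at one point.* By (2.7), $g\to0$, and $Z$ and $\alpha-e$ tend to zero in $L^1$. Integrating (2.6) between levels at which $Z\to0$ then shows that $\nu\to0$ almost everywhere. Fix $u>t$ such that $e\to\alpha$, $\nu\to0$ and $\ell\to P(u)$ for both arcs $I^i_u$.

Apply (2.4) to the fixed arc $I_u^i$ on $[0,u]$. The decrease of $j\sin(e/2)$ tends to zero, so
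$$\int_0^u\lambda_vb\,dv+\nu(0)-\nu(u)\to0 .$$
Therefore $\eta^-(G_{I^i_u})\to0$ and $\int_0^u b\to0$. Since $\ell'\le b$, the parallel arc over $I^i_u$ has length at least $P(u)-o(1)$ at every level below $u$.

Next fix $v<t$ such that $e\to\alpha$ and $b\to0$ for both arcs $I^i$. The same argument gives $\nu(0)\le\nu(v)+o(1)$ for these arcs, that is, $\eta^-(G\setminus G_v)\to0$. So all of $\eta^-$, up to $o(1)$, lies in the set
$$Q=G_v\setminus\big(G_{I^1_u}\cup G_{I^2_u}\big),$$
which contains the neck.

By (2.3) and (2.5), the parallel arc over $I^i$ at level $v$ has length $j(v)\big(|I^i|-2a^-(v)\big)+o(1)$. This length is at least $P(u)-o(1)$. Letting $u,v\to t$ and using $L=4a^+(t)$, we get $|I^i|\to L/2$.

The set $Q$ is bounded by two parallel arcs and four pieces of normals. The length of this closed curve is at most
$$j(v)\big(L-4a^-(v)\big)-2P(u)+4(u-v)+o(1).$$
This is arbitrarily small when $u$ and $v$ are close to $t$. Since the distances converge uniformly, $Q$ shrinks to the limit $p$ of the necks. Thus $\eta^-$ is a single atom at $p$, and $p$ has depth $t$.

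*Identification of $G$.* The disc $G$ is now smooth away from $p,T_1,T_2$, with curvature $c$ and boundary curvature $\lambda$. The normals of the necks converge to two shortest paths from $p$ to $\partial G$, which divide $\partial G$ into two arcs of length $L/2$. Such a path cannot end at a convex corner. So each half of $G$ contains one of the corners $T_i$.

Develop one half into the plane of curvature $c$. Its two boundary arcs, of lengths $a$ and $a'$, start along the sides of the lune with angle $\theta$. The normals of length $t$ at their ends meet. Hence each of $a,a'$ equals $a^-(t)$ or $a^+(t)$, modulo $L_0$ if $\lambda^2+c>0$. We have $a+a'=2a^+(t)<L_\theta$, and $L_\theta<L_0$ whenever $L_0$ is defined. This forces $a=a'=a^+(t)=L/4$.

Each half is therefore the truncated lune from the definition of $D(L,\theta)$, and $G$ is isometric to $D(L,\theta)$. This proves assertion 2 and completes the proof of the theorem. ∎
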